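\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Dyes}{\mathcal{D}_{\mathrm{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\mathrm{no}}}
\newcommand{\bA}{{\bm{A}}}
\newcommand{\bB}{{\bm{B}}}
\newcommand{\bC}{{\bm{C}}}
\newcommand{\bR}{{\bm{R}}}
\newcommand{\bS}{{\bm{S}}}
\newcommand{\bT}{{\bm{T}}}

\title{A Short Proof of Mildly Exponential Lower Bounds\\ for Tolerant Testing of Monotonicity, Unateness, and Juntas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
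\maketitle

\begin{abstract}
We give a short, self-contained proof of two theorems of Chen, De, Li, Nadimpalli, and Servedio on non-adaptive, two-sided tolerant testing:
\begin{itemize}
\item Monotonicity and unateness require $2^{\Omega(n^{1/4}/\sqrt{\eps})}$ queries at gap $\Theta(\eps)$, for every $\eps\ge 1/\sqrt n$;
\item Being a $k$-junta requires $2^{\Omega(\sqrt k)}$ queries at constant gap.
\end{itemize}
Both come from one construction. On two hidden regions of the cube, a ``yes''-function uses the same random function and a ``no''-function uses two independent ones. The proof needs no analysis of uniquely satisfied terms, no matching theorem, and no case distinction between near and far queries.
\end{abstract}

\section{Introduction}

A function $f:\zo^n\to\zo$ is \emph{monotone} if raising an input bit never lowers its value. It is \emph{unate} if it becomes monotone once some of its variables are negated, and it is a \emph{$k$-junta} if some $k$ variables determine its value. In the standard testing model, with a constant distance parameter, all three properties have polynomial query complexity, and the exponents are known:

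\begin{itemize}
\item {\bf Monotonicity:} $\tilde O(\sqrt n)$ queries suffice \cite{KMS18}, and $n^{1/2-c}$ are necessary for every constant $c>0$ \cite{CCCPS25}.
\item {\bf Unateness:} The complexity is $\tilde\Theta(n^{2/3})$ \cite{CWX17,CW19}.
\item {\bf Juntas:} The complexity is $\tilde\Theta(k)$ \cite{Bla09,Sag18}.
\end{itemize}

\noindent{\bf Tolerant Testing.} An \emph{$(\eps_1,\eps_2)$-tolerant tester} \cite{PRR06} must accept functions that are $\eps_1$-close to the property and reject those that are $\eps_2$-far from it, each with probability at least $2/3$. It is \emph{non-adaptive} if it chooses all its queries before seeing any answer. For such testers the picture is very different:

\begin{itemize}
\item {\bf Tolerant Monotonicity and Unateness Testing:} Pallavoor, Raskhodnikova, and Waingarten \cite{PRW22} proved a $2^{n^{\Omega(1)}}$ lower bound for $\eps_2=\Theta(1/\sqrt n)$. Chen, De, Li, Nadimpalli, and Servedio \cite{CDLNS24} reached a constant gap $\eps_2-\eps_1$, where their bound is $2^{\Omega(n^{1/4})}$. Agnostic learning gives an upper bound of $2^{\tilde O(\sqrt n)}$ in that regime (see \cite{CDLNS24}).
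\item {\bf Tolerant Junta Testing:} The same two papers treat juntas, and the second proves a $2^{\Omega(\sqrt k)}$ lower bound at constant gap. Nadimpalli and Patel \cite{NP24} matched it up to logarithmic factors in the exponent and extended it to smaller gaps.
\end{itemize}

The construction of \cite{CDLNS24} has since been adapted to intersecting and union-closed families \cite{CDLNS24b}, to convexity \cite{CDNSW25}, and to distribution-robust testing \cite{CFHS26}. We know of no earlier simplification of the proof itself.

\subsection{Our Results}

We reprove both main theorems of \cite{CDLNS24} in full. The statements are theirs, and our contribution is the proof. Table~\ref{tab} compares the two arguments.

\begin{theorem}[Monotonicity and unateness]\label{thm:mono}
Let $1/\sqrt n\le\eps<1$. There are $\eps_1=\Theta(\eps)$ and $\eps_2=2\eps_1$ for which non-adaptive $(\eps_1,\eps_2)$-tolerant testing of monotonicity, and likewise of unateness, requires $2^{\Omega(n^{1/4}/\sqrt\eps)}$ queries.
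\end{theorem}

\begin{theorem}[Juntas]\label{thm:junta}
For $n\ge 2k$, non-adaptive $(0.1,0.2)$-tolerant testing of $k$-juntas requires $2^{\Omega(\sqrt k)}$ queries. The same holds for $(0.005,0.24)$-tolerant testing.
\end{theorem}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}p{0.22\textwidth}p{0.39\textwidth}p{0.31\textwidth}@{}}
\toprule
Step & Proof in \cite{CDLNS24} & This work\\
\midrule
Hard instances & Four gadgets, attached to uniquely satisfied terms by random labels & One random function, or two independent copies\\
Mass of violations & Many points satisfy a unique term, and both labels cover many of them & Independent copies often disagree\\
Distance to unateness & Hall's theorem between layers, with cases on the orientation & Even functions are far from unate\\
A pair of queries & Two tail bounds, balanced at distance about $n^{3/4}\sqrt\eps$ & One symmetry argument\\
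\bottomrule
\end{tabular}
\caption{The steps in the two proofs of Theorem~\ref{thm:mono}.}\label{tab}
\end{table}

\subsection{Techniques}

From \cite{PRW22} we take the random split of the variables into \emph{control} and \emph{action} variables, a thin buffer of action weights that is expensive to cross, and a union bound over pairs of queries. From \cite{CDLNS24} we take the use of Talagrand's random DNF \cite{Tal96} on a band of middle layers of the control cube, and the choice of $\Theta(\sqrt n/\eps)$ for both its width and the number of action variables. Three changes shorten the argument.

\paragraph{Independent copies.} In \cite{CDLNS24} the DNF is an addressing device. A point that satisfies exactly one term is sent to a gadget owned by that term, so these points must be counted and the others handled separately. For us the DNF is the function itself. We divide the action cube into two zones and a buffer. A ``yes''-function evaluates the same random DNF in both zones, so it agrees with a monotone function outside the buffer. A ``no''-function evaluates an independent copy in the second zone. The number of terms that a point satisfies plays no role.

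\paragraph{Even zones.} The zones in \cite{PRW22,CDLNS24} are the top and the bottom of the action cube. Each is unate, so one needs both kinds of gadget to be common, and an argument that no orientation suits both. Our zones are the middle and the two tails. (A similar layout appears on the action line in the convexity lower bound of \cite{CDNSW25}.) Each zone is closed under complementation, and a few lines from the Harris--Kleitman inequality show that any nearly balanced set of this kind is far from unate. This observation may well be folklore. It means that every disagreement between the two copies contributes to the distance.

\paragraph{A symmetry between terms and action variables.} To tell one copy from two, a tester needs queries $x,y$ in different zones that satisfy a common term. If the buffer has width $r$, then the set $x\setminus y$ (or $y\setminus x$) must contain $r$ action variables and no variable of the term. The term is as large as the action set. So, given their union, each variable is at least as likely to belong to the term as to the action set, and this event has probability at most $2^{-r}$. The distance between $x$ and $y$ never enters.

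\medskip
For juntas we replace the DNF by a uniformly random function and keep everything else.

\section{Preliminaries}

We identify a string in $\zo^n$ with a subset of $[n]=\{1,\dots,n\}$ and write $x_A=x\cap A$. Random objects are in boldface. The \emph{measure} of a subset of a cube is its probability under the uniform distribution, and $\dist(f,g)$ is the measure of $\{x: f(x)\ne g(x)\}$. A function is \emph{$\eps$-close} to a property if it is within distance $\eps$ of some member, and \emph{$\eps$-far} if it is at distance at least $\eps$ from every member. We assume that $n$ and $k$ exceed a suitable absolute constant.

We use three elementary facts. The first follows from Stirling's formula.

\begin{fact}\label{fact:layers}
Every layer of $\zo^m$ has measure at most $1/\sqrt m$. Every layer whose weight is within $3\sqrt m$ of $m/2$ has measure $\Omega(1/\sqrt m)$.
\end{fact}

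\begin{fact}\label{fact:half}
Let $\bB$ be a uniformly random $j$-element subset of a set $U$, where $j\le |U|/2$. Then $\Pr[E\subseteq\bB]\le 2^{-|E|}$ for every fixed $E\subseteq U$.
\end{fact}

Indeed, this probability is $0$ if $|E|>j$, and otherwise it is $\prod_{i=0}^{|E|-1}\frac{j-i}{|U|-i}$.

\begin{fact}[Harris--Kleitman \cite{Har60,Kle66}]\label{fact:harris}
Monotone $F,G:\zo^m\to\zo$ satisfy $\E[FG]\ge\E[F]\E[G]$.
\end{fact}

To see this, induct on $m$. If $\alpha_b,\gamma_b$ are the means of $F,G$ with the last variable set to $b$, then
$\E[FG]\ge\frac12(\alpha_0\gamma_0+\alpha_1\gamma_1)=\E[F]\E[G]+\frac14(\alpha_1-\alpha_0)(\gamma_1-\gamma_0)$.

\subsection{Lower Bounds from Two Distributions}

For distributions $\Dyes,\Dno$ over functions and a query set $Q$, let $\Delta(Q)$ be the total variation distance between the restrictions to $Q$ of a draw from each. We use the following form of Yao's principle \cite{Yao77}.

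\begin{lemma}\label{lem:yao}
Suppose that a draw from $\Dyes$ is always $\eps_1$-close to a property, a draw from $\Dno$ is $\eps_2$-far from it with probability at least $1/5$, and $\Delta(Q)\le |Q|^2\,2^{-r}$ for all $Q$. Then every non-adaptive $(\eps_1,\eps_2)$-tolerant tester for the property makes $\Omega(2^{r/2})$ queries.
\end{lemma}

\begin{proof}
Take the majority of $O(1)$ runs to reduce the error to $0.1$. The resulting tester accepts a draw from $\Dyes$ with probability at least $0.9$, and a draw from $\Dno$ with probability at most $1-0.9/5=0.82$. Some fixing of its coins preserves this gap, and the query set it then uses has $\Delta(Q)\ge0.08$.
\end{proof}

\section{A Random Monotone Function}\label{sec:dnf}

We use a truncated version of Talagrand's DNF in which each possible term is present independently.

\begin{definition}\label{def:g}
Let $C$ be a set of $m$ variables, let $h=\lfloor m/2\rfloor$, and let $1\le a\le h$ be an integer. The \emph{band} consists of the sets $u\subseteq C$ with $h-\frac{h}{2a}\le|u|\le h$, and $\beta$ denotes its measure. Let $N(u)$ be the family of $a$-element subsets of $u$ if $u$ is in the band, and let $N(u)=\emptyset$ otherwise. For a family $R$ of subsets of $C$, define
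\[
g_R(u)=1\quad\Longleftrightarrow\quad |u|>h\ \text{ or }\ R\cap N(u)\ne\emptyset .
\]
A \emph{random family} $\bR$ contains each subset of $C$ independently with probability $p=\frac12\binom ha^{-1}$.
\end{definition}

Thus $g_R$ is $0$ below the band, $1$ above it, and a monotone DNF inside it. In particular $g_R$ is monotone, and it agrees with $g_\emptyset$ outside the band.

\begin{proposition}\label{prop:disagree}
Independent random families $\bR,\bR'$ satisfy $\dist(g_\bR,g_{\bR'})\ge\beta/10$ with probability at least $1/5$.
\end{proposition}

\begin{proof}
Let $u$ be in the band, with $|u|=h-i$. Then $2p|N(u)|=\binom{h-i}{a}/\binom ha$ is the probability that a random $a$-element subset of $[h]$ misses $i$ given elements. By a union bound this is at least $1-ia/h$, so
\begin{equation}\label{eq:N}
1/2\le 2p\,|N(u)|\le 1 .
\end{equation}
Hence $\theta=\Pr[g_\bR(u)=1]=1-(1-p)^{|N(u)|}$ lies between $1-e^{-1/4}>1/5$ and $1/2$, and the two copies disagree at $u$ with probability $2\theta(1-\theta)\ge0.3$. So $\dist(g_\bR,g_{\bR'})$ has mean at least $0.3\beta$. As it never exceeds $\beta$, it is at least $0.1\beta$ with probability at least $0.2$.
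\end{proof}

\section{Lower Bounds for Monotonicity and Unateness}\label{sec:mono}

Let
\[
a=\left\lceil\frac{\sqrt n}{4\eps}\right\rceil,\qquad m=n-a,\qquad r=\left\lfloor\frac{\sqrt a}{400}\right\rfloor\ge 1 .
\]
Since $1/\sqrt n\le\eps<1$ we have $a\le n/4+1\le h$, so Definition~\ref{def:g} applies. The band consists of $\Theta(h/a)=\Theta(\eps\sqrt n)$ layers, all within $\sqrt n+1\le3\sqrt m$ of $m/2$. Thus $\beta=\Theta(\eps)$ by Fact~\ref{fact:layers}.

Let $A\subseteq[n]$ be a set of $a$ \emph{action variables}, and let $C=[n]\setminus A$ be the \emph{control variables}. For $z\subseteq A$ put $\delta(z)=\bigl||z|-a/2\bigr|$, and let $t$ be the least value for which $\{z:\delta(z)\le t\}$ has measure at least $1/2$. We divide the action cube into
\[
\text{the \emph{inner zone} }\{\delta\le t\},\qquad
\text{the \emph{buffer} }\{t<\delta\le t+r\},\qquad
\text{the \emph{outer zone} }\{\delta>t+r\}.
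\]
Each value of $\delta$ has probability at most $2/\sqrt a\le 1/200$ by Fact~\ref{fact:layers}. So the buffer has measure at most $2r/\sqrt a\le1/200$, and each zone has measure in $[0.49,0.51]$. Points in different zones differ in weight by more than $r$.

For two families $R,R'$ of subsets of $C$, define $f_{R,R'}:\zo^n\to\zo$ by
\begin{equation}\label{eq:f}
f_{R,R'}(x)=\begin{cases}
g_R(x_C)&\text{if $x_A$ is in the inner zone},\\
g_\emptyset(x_C)&\text{if $x_A$ is in the buffer},\\
g_{R'}(x_C)&\text{if $x_A$ is in the outer zone}.
\end{cases}
\end{equation}
Choose the action set $\bA$ uniformly among the $a$-element subsets of $[n]$, and then choose independent random families $\bR,\bR'$ on its complement $\bC$. We let
\[
\text{$\Dyes$ be the distribution of $f_{\bR,\bR}$}\qquad\text{and}\qquad\text{$\Dno$ be the distribution of $f_{\bR,\bR'}$}.
\]

\subsection{Distance to Monotonicity and Unateness}

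\begin{lemma}\label{lem:yes}
A draw from $\Dyes$ is always $(\beta/200)$-close to monotone.
\end{lemma}

\begin{proof}
The function $f_{R,R}$ can differ from the monotone function $x\mapsto g_R(x_C)$ only when $x_C$ is in the band and $x_A$ is in the buffer.
\end{proof}

Write $\bar z=A\setminus z$, and call a function $\phi$ on the action cube \emph{even} if $\phi(z)=\phi(\bar z)$ for all $z$.

\begin{lemma}\label{lem:even}
An even Boolean function $\phi$ with mean $\tau$ is $\frac12\tau(1-\tau)$-far from unate.
\end{lemma}

\begin{proof}
Let $v$ be unate with mean $\mu$, and let $d=\dist(\phi,v)$. Negating a variable in both functions preserves $d$ and keeps $\phi$ even, so we may assume that $v$ is monotone. Then $z\mapsto1-v(\bar z)$ is monotone too. By Fact~\ref{fact:harris}, the points $z$ with $v(z)=1$ and $v(\bar z)=0$ have measure at least $\mu(1-\mu)$. They lie in distinct pairs $\{z,\bar z\}$, and $v$ differs from $\phi$ at one point of each such pair. Therefore
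\[
d\ \ge\ \mu(1-\mu)\ \ge\ \tau(1-\tau)-|\mu-\tau|\ \ge\ \tau(1-\tau)-d.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:no}
A draw from $\Dno$ is $(\beta/100)$-far from unate with probability at least $1/5$.
\end{lemma}

\begin{proof}
Suppose that $g_R(u)\ne g_{R'}(u)$. Then $u$ is in the band, so $g_\emptyset(u)=0$, and the restriction of $f_{R,R'}$ to $x_C=u$ is the indicator of one of the two zones. This indicator is even with mean in $[0.49,0.51]$, so it is $0.1$-far from unate by Lemma~\ref{lem:even}. Restrictions of unate functions are unate. Averaging over $u$, we find that $f_{R,R'}$ is $(0.1\cdot\dist(g_R,g_{R'}))$-far from unate. Now apply Proposition~\ref{prop:disagree}.
\end{proof}

\subsection{Indistinguishability of $\Dyes$ and $\Dno$}

For $x,y\subseteq[n]$ and an action set $A$, let
\[
W_A(x,y)=\begin{cases}2p\,|N(x_C)\cap N(y_C)|&\text{if }|(x\setminus y)\cap A|\ge r,\\ 0&\text{otherwise.}\end{cases}
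\]
The only property of $g_R$ used in the next lemma is that $g_R(u)$ depends on $R$ only through $R\cap N(u)$.

\begin{lemma}\label{lem:couple}
For every query set $Q$, we have $\Delta(Q)\le\sum_{x,y\in Q}\E[W_\bA(x,y)]$.
\end{lemma}

\begin{proof}
Fix $A$. Let $I$ be the union of the families $N(x_C)$ over the queries $x$ with $x_A$ in the inner zone, and define $O$ in the same way for the outer zone. The hybrid
\[
\bS=(\bR\cap I)\cup(\bR'\setminus I)
\]
is itself a random family, so $(f_{\bS,\bS},f_{\bR,\bR'})$ is a coupling of $\Dyes$ and $\Dno$ given $A$. The two functions agree on all inner and buffer queries. They also agree on all outer queries, unless $\bR$ and $\bR'$ differ on a member of $I\cap O$, which has probability at most $2p|I\cap O|$.

Each member of $I\cap O$ lies in $N(x_C)\cap N(y_C)$ for two queries in different zones. Naming them so that $|x_A|>|y_A|$ gives $|(x\setminus y)\cap A|\ge r$. Hence $2p|I\cap O|\le\sum_{x,y\in Q}W_A(x,y)$, and averaging over $A$ finishes the proof.
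\end{proof}

\begin{lemma}\label{lem:pair}
For all $x,y\subseteq[n]$, we have $\E[W_\bA(x,y)]\le2^{-r}$.
\end{lemma}

\begin{proof}
Let $D=x\setminus y$ and $\bB=\bA\cap x$, and condition on $|\bB|=j$, where $j\le a$. This determines $|x_\bC|=|x|-j$. We may assume that $x_\bC$ is in the band, since otherwise $W_\bA(x,y)=0$.

Choose $\bT$ uniformly from $N(x_\bC)$, the family of $a$-element subsets of $x\setminus\bB$. We have $2p\le1/|N(x_\bC)|$ by \eqref{eq:N}, and every member of $N(y_\bC)$ is disjoint from $D$. Since $D\cap\bA=D\cap\bB$, it follows that
\[
\E[W_\bA(x,y)]\ \le\ \Pr\bigl[\,|D\cap\bB|\ge r\ \text{ and }\ D\cap\bT=\emptyset\,\bigr].
\]
Here $(\bB,\bT)$ is a uniformly random pair of disjoint subsets of $x$ of sizes $j$ and $a$. Condition further on $\bB\cup\bT=U$. Then $\bB$ is a uniformly random $j$-element subset of $U$, and $j\le|U|/2$. The event above says that the fixed set $D\cap U$ has at least $r$ elements and is contained in $\bB$. By Fact~\ref{fact:half}, its probability is at most $2^{-r}$.
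\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Take $\eps_1=\beta/200$ and $\eps_2=\beta/100$. Monotone functions are unate, so Lemmas~\ref{lem:yes} and~\ref{lem:no} give the two distance hypotheses of Lemma~\ref{lem:yao} for both properties. Lemmas~\ref{lem:couple} and~\ref{lem:pair} give $\Delta(Q)\le|Q|^2\,2^{-r}$. Finally, $\beta=\Theta(\eps)$ and $r=\Theta(n^{1/4}/\sqrt\eps)$.
\end{proof}

\section{Lower Bounds for Juntas}

We take $n=2k$. For larger $n$ we let our functions ignore the additional variables, which affects nothing below. Let $a=k$ and $r=\lfloor\sqrt k/400\rfloor$, and replace the objects of Definition~\ref{def:g} by
\[
N(u)=\{u\},\qquad p=1/2,\qquad g_R(u)=1\iff u\in R .
\]
Now $g_\bR$ is a uniformly random function of the $k$ control variables. Define the zones, $f_{R,R'}$, $\Dyes$, and $\Dno$ as in Section~\ref{sec:mono}. The distance computation follows the one in \cite{CDLNS24}.

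\begin{lemma}\label{lem:junta}
A draw from $\Dyes$ is always $0.005$-close to a $k$-junta. A draw from $\Dno$ is $0.24$-far from all $k$-juntas with probability $1-o(1)$.
\end{lemma}

\begin{proof}
The function $f_{R,R}$ agrees with the $k$-junta $x\mapsto g_R(x_C)$ outside the buffer, which proves the first claim.

For the second, fix $A$. By Chebyshev's inequality and a union bound over $2k+1$ events, with probability $1-o(1)$ we have $\dist(g_\bR,g_{\bR'})\ge0.49$, and each of $g_\bR,g_{\bR'}$ changes value along at least a $0.49$ fraction of the edges in every direction $i\in C$. Fix such $R,R'$, and let $v$ be a $k$-junta.

If $v$ ignores some $i\in C$, then it differs from $f_{R,R'}$ at an endpoint of every edge in direction $i$ along which $f_{R,R'}$ changes value. The two zones have total measure at least $0.98$, so the distance is at least $\frac12\cdot0.98\cdot0.49>0.24$. Otherwise $v$ depends only on $x_C$. Then, for every $u$ with $g_R(u)\ne g_{R'}(u)$, it is wrong on a whole zone of the subcube $x_C=u$, so the distance is at least $0.49^2>0.24$.
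\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:junta}]
Lemma~\ref{lem:couple} still applies. Now $W_A(x,y)\in\zo$, and it equals $1$ only if $x\setminus y$ has at least $r$ elements and is contained in $A$. Fact~\ref{fact:half} with $U=[2k]$ gives $\E[W_\bA(x,y)]\le2^{-r}$, so $\Delta(Q)\le|Q|^2\,2^{-r}$. Lemmas~\ref{lem:yao} and~\ref{lem:junta} give the bound for $(0.005,0.24)$-tolerant testers, and every $(0.1,0.2)$-tolerant tester is such a tester.
\end{proof}

\section{Discussion}

\paragraph{Thinner Buffers.} Section~\ref{sec:mono} works for every integer $1\le r\le\sqrt a/400$. It gives an $\Omega(2^{r/2})$ lower bound for $\eps_1=2r\beta/\sqrt a$ and $\eps_2=\beta/100$. For a constant $0<\kappa<1/2$, taking $\eps=1/\sqrt n$ and $r=\lceil n^\kappa\rceil$ recovers the monotonicity and unateness bounds of \cite{PRW22} up to constants.

\paragraph{Adaptivity and the Exponent.} Lemma~\ref{lem:pair} needs the queries to be fixed before $\bA$ is drawn, so the argument is limited to non-adaptive testers. It also leaves open where between $2^{\Omega(n^{1/4})}$ and $2^{\tilde O(\sqrt n)}$ the complexity lies at constant gap, a question raised in \cite{CDLNS24}.

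\end{document}
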